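\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}{Lemma}

\begin{document}

\title{\bf Free Energy of the Dilute Bose Gas:\\ Upper Bound by Removal of Close Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yin's theorem that the free energy per volume of a dilute Bose gas exceeds that of the ideal gas by at most $4\pi a(2\rho^2-[\rho-\rho_c]_+^2)$, to leading order. Here $a$ is the scattering length, $\rho$ the density and $\rho_c$ the critical density of the ideal gas. Starting from the ideal gas, we move randomly chosen close pairs of particles to a second copy of Fock space. This gives the remaining particles Jastrow correlations. The map is an isometry, so it changes neither norms nor entropy. The proof yields a relative error of order $(\rho a^3)^{2/9}|\ln \rho a^3|$ and also applies to hard spheres.
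\end{abstract}

\section{Introduction}

At low density, a repulsive interaction enters the thermodynamics of a Bose gas mainly through its scattering length $a$. For the ground state energy per volume, the leading term $4\pi a\rho^2$ was established by Dyson \cite{D} (upper bound) and by Lieb and Yngvason \cite{LY} (lower bound). At temperatures $\beta^{-1}$ of order $\rho^{2/3}$, the corresponding statement for the free energy per volume is
\begin{equation}\label{intro}
f(\rho,\beta)=f_0(\rho,\beta)+4\pi a\big(2\rho^2-[\rho-\rho_c]_+^2\big)+o(a\rho^2),
\end{equation}
where $f_0$ and $\rho_c$ are the free energy and the critical density of the ideal gas, and $[t]_+=\max\{t,0\}$. The lower bound is due to Seiringer \cite{S} and the upper bound to Yin \cite{Y}. This paper gives a new proof of the upper bound.

The natural trial state is the ideal gas multiplied by a Jastrow factor $\prod_{i<j}h(x_i-x_j)$, with $h$ a truncated scattering solution \cite{J}. This factor changes norms and destroys orthogonality. Both effects can be treated perturbatively in a small box, which suffices in two dimensions \cite{MS,HJ}. In three dimensions the usual localization requires boxes that are too large for this. Yin, building on \cite{YY}, therefore prescribed the coefficients of a trial state in the occupation number basis and estimated its energy combinatorially. Basti, Boccato, Cenatiempo and Deuchert \cite{BBCD} gave a simpler proof, for $V\in L^3$ and with relative error $(\rho a^3)^{1/7}$, using a truncated exponential of a quartic operator with several cutoffs. Recently Brooks, Oldenburg and Saint Aubin \cite{BOS} used a quartic unitary with local particle number cutoffs to treat $V\in L^1$ below the critical temperature. Their bound includes the next term of the expansion, which we do not reach.

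We keep the Jastrow factor and complete it to an isometry. Given the positions of the particles, mark each pair $\{i,j\}$ independently with probability $1-h(x_i-x_j)^2$, and remove every particle that belongs to a marked pair. Let $\chi_S^2$ be the probability that $S$ is the set of remaining particles. The map
\[
\psi\longmapsto(\chi_S\psi)_S
\]
is an isometry from the Fock space $\F$ to $\F\otimes\F$, where the second factor holds the removed particles. Two facts make it useful. First, if $i\in S$, then $\chi_S$ depends on $x_i$ only through $\prod_{j\ne i}h(x_i-x_j)$. The energy of the remaining particles can therefore be bounded by one integration by parts, in a box of any size. Second, if $1-h$ has range of order $b$, then the removed particles have density $O(ab^2\rho^2)$. Discarding them costs a free energy of order $\beta^{-1}$ each, up to a logarithm. This is negligible when $b$ is much smaller than the thermal wavelength.

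Several ingredients have precedents. Deleting both members of each close pair is Mat\'ern's first construction of a hard-core point process \cite{M}; see \cite{TBB} for versions with distance-dependent probabilities. Isometries $\F\to\F\otimes\F$ built from a \emph{one-body} partition of unity are a standard localization tool \cite{DG,HLS}. The reduction of the energy to two- and three-body integrals follows the pattern of Dyson's estimate \cite{D}. Our uncorrelated state, a thermal cloud together with a condensate, is of the usual kind \cite{Y,BBCD,BOS}. What appears to be new is the use of random pair removal to put correlations into a quantum trial state.

\section{Model and Main Results}

\subsection{Hamiltonian and notation}

Let $V\ge0$ be bounded, measurable and spherically symmetric, with $V(x)=0$ for $|x|>R_0$. Let $\Lambda=(0,L)^3$, and let $\mathcal H_n$ be the space of symmetric functions in $L^2(\Lambda^n)$. On $\mathcal H_n$ we consider
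\[
K_n=-\sum_{i=1}^n\Delta_i,\qquad H_n=K_n+\sum_{i<j}V(x_i-x_j),
\]
always with Dirichlet boundary conditions. Their direct sums on $\F=\bigoplus_{n\ge0}\mathcal H_n$ are denoted by $K$ and $H$, and $\cN$ is the number operator.

For a state (density matrix) $\Gamma$ we write $\langle A\rangle_\Gamma=\Tr A\Gamma$, in the sense of quadratic forms, and $\mathcal S(\Gamma)=-\Tr\Gamma\ln\Gamma$. The $k$-particle density of a state on $\F$ is
\[
\rho^{(k)}_\Gamma(x_1,\dots,x_k)=\langle a^\dagger_{x_1}\cdots a^\dagger_{x_k}a_{x_k}\cdots a_{x_1}\rangle_\Gamma .
\]
Thus for a function $O\ge0$, the sum of $O(x_{i_1},\dots,x_{i_k})$ over ordered $k$-tuples of distinct indices has expectation $\int O\rho^{(k)}_\Gamma$. We abbreviate $V(x_i-x_j)$ to $V_{ij}$, and likewise for other functions. The letter $C$ denotes universal constants.

\subsection{Free energy}

With $Z(n,L)=\Tr_{\mathcal H_n}e^{-\beta H_n}$, the free energy per volume is
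\[
f(\rho,\beta)=-\lim_{L\to\infty,\ n/L^3\to\rho}\frac{\ln Z(n,L)}{\beta L^3}.
\]
We use the textbook fact that this limit exists and is a finite convex function of $\rho\in[0,\infty)$, with $f(0,\beta)=0$ \cite[Chapter 3]{Ru}. We also use the Gibbs variational principle: if $e^{-\beta A}$ is trace class, then every state with finite $\langle A\rangle_\Gamma$ satisfies
\begin{equation}\label{gibbs}
-\beta^{-1}\ln\Tr e^{-\beta A}\le\langle A\rangle_\Gamma-\beta^{-1}\mathcal S(\Gamma).
\end{equation}

\subsection{The ideal Bose gas}

For $V=0$ the free energy is
\begin{equation}\label{f0}
f_0(\rho,\beta)=\max_{\mu_0\le0}\Big\{\mu_0\rho+\frac1{(2\pi)^3\beta}\int_{\R^3}\ln\big(1-e^{-\beta(p^2-\mu_0)}\big)\,dp\Big\},
\end{equation}
which is non-increasing in $\rho$. Let $\rho_c=\zeta(3/2)(4\pi\beta)^{-3/2}$. The maximizer $\mu_0$ vanishes for $\rho\ge\rho_c$, and in all cases
\begin{equation}\label{mu0}
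\frac1{(2\pi)^3}\int_{\R^3}\frac{dp}{e^{\beta(p^2-\mu_0)}-1}
=\sum_{m\ge1}\frac{e^{m\beta\mu_0}}{(4\pi m\beta)^{3/2}}=\min\{\rho,\rho_c\}.
\end{equation}
In finite volume we will need the standard bound on the Dirichlet heat kernel,
\begin{equation}\label{heat}
0\le e^{t\Delta}(x,y)\le(4\pi t)^{-3/2}.
\end{equation}

\subsection{Scattering length}

Let $\varphi$ be the radial solution of $-\Delta\varphi+\frac12V\varphi=0$ with $0<\varphi\le1$ and $\varphi\to1$ at infinity. The scattering length is $a=(8\pi)^{-1}\int V\varphi$. With $r=|x|$ the equation reads $r^2\varphi'(r)=\frac12\int_0^rV(s)\varphi(s)s^2\,ds$. Hence $\varphi'$, $\varphi'/r$ and $\varphi''$ are bounded, and
\begin{equation}\label{phi}
0\le r^2\varphi'(r)\le a\quad(r>0),\qquad \varphi(r)=1-a/r\quad(r\ge R_0).
\end{equation}
If $a=0$, then $V=0$ almost everywhere and $f=f_0$. We assume $a>0$ from now on.

\subsection{Main results}

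\begin{thm}\label{main}
Let $V\ge0$ be bounded, measurable, spherically symmetric and supported in $\{|x|\le R_0\}$. Put $Y=\rho a^3$. There is a universal $Y_0>0$, and for each $\kappa>0$ a constant $C_\kappa$ depending only on $\kappa$, such that
\begin{equation}\label{bound}
f(\rho,\beta)\le f_0(\rho,\beta)+4\pi a\big(2\rho^2-[\rho-\rho_c]_+^2\big)+C_\kappa\,a\rho^2\,Y^{2/9}|\ln Y|
\end{equation}
whenever $\beta\rho^{2/3}\ge\kappa$ and $Y\le\min\{Y_0,(a/R_0)^{9/2}\}$.

In particular, if $\lim_{\rho\to0}\rho^{2/3}\beta(\rho)\in(0,\infty)$ and $R[\beta]=\lim_{\rho\to0}\rho_c/\rho$, then
\begin{equation}\label{yin}
\limsup_{\rho\to0}\big(f(\rho,\beta)-f_0(\rho,\beta)\big)\rho^{-2}\le4\pi a\big(2-[1-R[\beta]]_+^2\big).
\end{equation}
\end{thm}

Inequality \eqref{yin} is Theorem 1 of \cite{Y}, without the assumption made there that $V$ is piecewise continuous. Combined with the lower bound of \cite{S} and the independence of $f$ of boundary conditions \cite{Ro}, it gives \eqref{intro}. The Appendix shows that Theorem \ref{main} also holds for hard spheres, which are not covered by \cite{Y,BBCD,BOS}.

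\section{Basic Strategy}

\subsection{Reduction to Fock space}

We begin with two routine lemmas, whose proofs are postponed to Section \ref{lemmas}. The first allows the particle number to vary.

\begin{lem}\label{ens}
Given $\rho,\beta>0$, there is $\mu\in\R$ such that for all $L,\delta>0$
\[
\Tr_\F e^{-\beta(H-(\mu-\delta)\cN)}\le\frac{\exp\big[-\beta(L+R_0)^3\big(f(\rho,\beta)-\mu\rho\big)\big]}{1-e^{-\beta\delta}}.
\]
\end{lem}

The second describes the ideal gas at a density $\sigma$, which we will take close to $\rho$. We write
\[
q(\sigma)=2\sigma^2-[\sigma-\rho_c]_+^2 .
\]

\begin{lem}\label{ideal}
Given $\sigma,\beta>0$, there are states $\Gamma_0$ on $\F$, one for each $L$, such that
\begin{equation}\label{dens}
\rho^{(2)}_{\Gamma_0}\le q(\sigma),\qquad\rho^{(3)}_{\Gamma_0}\le6\sigma^3
\end{equation}
pointwise and, as $L\to\infty$,
\begin{gather}
L^{-3}\langle\cN\rangle_{\Gamma_0}\to\sigma,\qquad
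\limsup L^{-3}\langle K\rangle_{\Gamma_0}\le C\beta^{-5/2},\label{lim1}\\
L^{-3}\big(\langle K\rangle_{\Gamma_0}-\beta^{-1}\mathcal S(\Gamma_0)\big)\to f_0(\sigma,\beta).\label{lim2}
\end{gather}
\end{lem}

\subsection{Removal of close pairs}

The next theorem is the main step. The first factor of $\F\otimes\F$ holds the remaining particles and the second holds the removed ones.

\begin{thm}\label{iso}
Let $b\ge\max\{R_0,2a\}$ and $L>0$. There is an isometry $J:\F\to\F\otimes\F$ which conserves the total particle number and has the following property. If $\Gamma_0$ is any state on $\F$ with $\langle K\rangle_{\Gamma_0}<\infty$, $\rho^{(2)}_{\Gamma_0}\le M_2$ and $\rho^{(3)}_{\Gamma_0}\le M_3$, then $\Gamma=J\Gamma_0J^*$ satisfies
\begin{align}
\langle H\otimes1\rangle_\Gamma&\le\langle K\rangle_{\Gamma_0}+\Big(\frac{4\pi a}{1-a/b}M_2+Ca^2b^2M_3\Big)L^3,\label{E}\\
\langle1\otimes\cN\rangle_\Gamma&\le Cab^2M_2L^3,\label{N}\\
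\langle1\otimes K\rangle_\Gamma&\le\langle K\rangle_{\Gamma_0}+CbM_2L^3.\label{K}
\end{align}
\end{thm}

The crude bound \eqref{K} is enough, because we are free to give the kinetic energy of the removed particles a very small weight.

\subsection{Proof of Theorem \ref{main}}

Choose
\[
b=aY^{-2/9},\qquad\eps=Y,\qquad\nu=\tfrac52\beta^{-1}|\ln Y|.
\]
For $Y_0$ small we have $b\ge\max\{R_0,2a\}$. Take $\mu$ from Lemma \ref{ens}, and set
\[
\sigma=\rho\quad\text{if }\mu\le0,\qquad\sigma=(1+Y^{1/3})\rho\quad\text{if }\mu>0 .
\]
Let $\Gamma_0$ be the state of Lemma \ref{ideal}, and let $\Gamma=J\Gamma_0J^*$. Theorem \ref{iso} applies with $M_2=q(\sigma)\le C\rho^2$ and $M_3=6\sigma^3\le C\rho^3$. Since $J$ is an isometry, $\mathcal S(\Gamma)=\mathcal S(\Gamma_0)$.

We have $\langle\cN\otimes1\rangle_\Gamma=\langle\cN\rangle_{\Gamma_0}-\langle1\otimes\cN\rangle_\Gamma$. By \eqref{lim1} and \eqref{N}, all limit points of $L^{-3}\langle\cN\otimes1\rangle_\Gamma$ lie in $[\sigma-CY^{5/9}\rho,\,\sigma]$. For $Y_0$ small, our choice of $\sigma$ therefore gives, for either sign of $\mu$,
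\begin{equation}\label{sign}
\liminf_{L\to\infty}\ \mu L^{-3}\langle\cN\otimes1\rangle_\Gamma\ge\mu\rho .
\end{equation}

We apply \eqref{gibbs} on $\F\otimes\F$ to the state $\Gamma$ and the operator
\[
A=\big(H-(\mu-\delta)\cN\big)\otimes1+1\otimes(\eps K+\nu\cN),\qquad\delta>0 .
\]
The trace of $e^{-\beta A}$ is a product of two traces. Lemma \ref{ens} bounds the first. For the second, \eqref{heat} and $e^{-\beta\nu}=\eps^{5/2}$ give
\[
\ln\Tr_\F e^{-\beta(\eps K+\nu\cN)}=\sum_{m\ge1}\frac{e^{-m\beta\nu}}m\Tr e^{m\beta\eps\Delta}\le C\eps\beta^{-3/2}L^3 .
\]
Hence
\begin{align*}
&(L+R_0)^3\big(f(\rho,\beta)-\mu\rho\big)+\beta^{-1}\ln(1-e^{-\beta\delta})-C\eps\beta^{-5/2}L^3\\
&\qquad\le\langle H\otimes1\rangle_\Gamma-\beta^{-1}\mathcal S(\Gamma_0)-(\mu-\delta)\langle\cN\otimes1\rangle_\Gamma+\langle1\otimes(\eps K+\nu\cN)\rangle_\Gamma .
\end{align*}
Insert \eqref{E}--\eqref{K} and divide by $L^3$. Let $L\to\infty$, using \eqref{lim1}, \eqref{lim2} and \eqref{sign}, and then let $\delta\to0$. The terms $\mu\rho$ cancel, and we obtain
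\[
f(\rho,\beta)\le f_0(\sigma,\beta)+\frac{4\pi a\,q(\sigma)}{1-a/b}
+C\big(a^2b^2\rho^3+\eps\beta^{-5/2}+\eps b\rho^2+\nu ab^2\rho^2\big).
\]
Here $f_0(\sigma,\beta)\le f_0(\rho,\beta)$, $q(\sigma)\le q(\rho)+6Y^{1/3}\rho^2$ and $a/b=Y^{2/9}$. Since $\beta^{-1}\le\kappa^{-1}\rho^{2/3}$, the last bracket is at most
\[
a\rho^2\Big(Y^{5/9}+\kappa^{-5/2}Y^{2/3}+Y^{7/9}+\tfrac52\kappa^{-1}Y^{2/9}|\ln Y|\Big).
\]
This proves \eqref{bound}, and \eqref{yin} follows on dividing by $\rho^2$.\qed

\medskip
It remains to prove Theorem \ref{iso} and the lemmas. We define $J$ in Section \ref{def} and prove Theorem \ref{iso} in Section \ref{pfiso}. The lemmas are proved in Section \ref{lemmas}.

\section{Definition of the Isometry $J$}\label{def}

We first cut off the scattering solution. Let $\eta(r)=\min\{1,[2-r/b]_+\}$, and define radial functions on $\R^3$ by
\begin{equation}\label{h}
h(r)=c\Big(\varphi(0)+\int_0^r\eta(s)\varphi'(s)\,ds\Big),\qquad g=\sqrt{1-h^2},
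\end{equation}
where $c$ is chosen so that $h=1$ for $r\ge2b$. Since $h$ is non-decreasing, $0\le h\le1$.

\begin{lem}\label{pair}
We have $h\in W^{2,\infty}(\R^3)$, and $g$ is Lipschitz. The function $U=-\Delta h+\frac12Vh$ is non-negative, and
\begin{gather*}
\int U\le\frac{4\pi a}{1-a/b},\qquad\int|\nabla h|\le Cab,\\
\int g^2\le Cab^2,\qquad\int\big(|\nabla h|^2+|\nabla g|^2\big)\le Cb .
\end{gather*}
\end{lem}

Fix $n$. For a graph $G$ on $\{1,\dots,n\}$, whose edges are the marked pairs, let $I(G)$ be its set of isolated vertices. For $S\subset\{1,\dots,n\}$ define functions of $x_1,\dots,x_n$ by
\begin{equation}\label{chi}
\omega_G=\prod_{\{i,j\}\in G}g_{ij}\prod_{\{i,j\}\notin G}h_{ij},\qquad
\chi_S=\Big(\sum_{G:\,I(G)=S}\omega_G^2\Big)^{1/2}.
\end{equation}
Each $\chi_S$ is Lipschitz, being the Euclidean norm of a vector of Lipschitz functions. Moreover,
\begin{equation}\label{unity}
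\sum_S\chi_S^2=\sum_G\omega_G^2=\prod_{i<j}(h_{ij}^2+g_{ij}^2)=1 .
\end{equation}

For $\psi\in\mathcal H_n$ we set
\begin{equation}\label{J}
J\psi=\bigoplus_{k=0}^n\binom nk^{1/2}\chi_{\{1,\dots,k\}}\,\psi\ \in\ \bigoplus_{k=0}^n\mathcal H_k\otimes\mathcal H_{n-k}.
\end{equation}
Definition \eqref{chi} is covariant under relabeling of the particles. Hence the $k$th component of \eqref{J} is symmetric in $x_1,\dots,x_k$ and in $x_{k+1},\dots,x_n$, as required. For the same reason, in norms and expectation values the factor $\binom nk$ may be replaced by a sum over all $S$ with $k$ elements. In particular
\[
\|J\psi\|^2=\sum_S\|\chi_S\psi\|^2=\|\psi\|^2 .
\]
The direct sum over $n$ is thus an isometry $J:\F\to\F\otimes\F$ which conserves the total particle number. Multiplication by $\chi_S$ preserves $H_0^1(\Lambda^n)$, so $J$ respects the Dirichlet condition.

\section{Proof of Theorem \ref{iso}}\label{pfiso}

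Let
\[
F_i=\prod_{j\ne i}h_{ij}\in[0,1].
\]
A graph in which $i$ is isolated is just a graph on the other $n-1$ vertices. Therefore
\begin{equation}\label{key}
\chi_S=F_i\,\chi^{(i)}_{S\setminus\{i\}}\quad\text{for }i\in S,\qquad\sum_{S\ni i}\big(\chi^{(i)}_{S\setminus\{i\}}\big)^2=1,
\end{equation}
where $\chi^{(i)}$ denotes the functions \eqref{chi} for the particles other than $i$. These functions do not depend on $x_i$.

The three observables in Theorem \ref{iso} conserve particle number. We can therefore estimate them on $J\psi$ for a fixed $\psi\in\mathcal H_n\cap H_0^1(\Lambda^n)$. We then sum over the $n$-particle components of the eigenvectors of $\Gamma_0$, weighted by the eigenvalues. We call this last step averaging.

\subsection{Energy of the remaining particles}

By \eqref{J}, \eqref{key} and $V\ge0$,
\begin{align}
\langle J\psi,(H\otimes1)J\psi\rangle
&=\sum_i\sum_{S\ni i}\int\Big(|\nabla_i(\chi_S\psi)|^2+\frac12\sum_{j\in S\setminus\{i\}}V_{ij}\chi_S^2|\psi|^2\Big)\notag\\
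&\le\sum_i\int\Big(|\nabla_i(F_i\psi)|^2+\frac12\sum_{j\ne i}V_{ij}F_i^2|\psi|^2\Big).\label{en}
\end{align}
Since $|\nabla_i(F_i\psi)|^2=F_i^2|\nabla_i\psi|^2+\nabla_iF_i\cdot\nabla_i(F_i|\psi|^2)$, an integration by parts shows that the right side of \eqref{en} equals
\begin{equation}\label{parts}
\sum_i\int\Big[F_i^2|\nabla_i\psi|^2+|\psi|^2F_i\Big(-\Delta_iF_i+\frac12\sum_{j\ne i}V_{ij}F_i\Big)\Big].
\end{equation}
By the product rule,
\[
-\Delta_iF_i+\frac12\sum_{j\ne i}V_{ij}F_i
=\sum_{j\ne i}U_{ij}\prod_{l\ne i,j}h_{il}
-\sum_{\substack{j,k\ne i\\ j\ne k}}(\nabla h)_{ij}\cdot(\nabla h)_{ik}\prod_{l\ne i,j,k}h_{il}.
\]
As $U\ge0$ and $0\le h\le1$, we conclude that
\[
\langle J\psi,(H\otimes1)J\psi\rangle\le\langle\psi,K\psi\rangle
+\int\Big(\sum_{i\ne j}U_{ij}+\sum_{i,j,k\text{ distinct}}|\nabla h|_{ij}|\nabla h|_{ik}\Big)|\psi|^2 .
\]
After averaging, the integral is at most $L^3\big(M_2\int U+M_3(\int|\nabla h|)^2\big)$. Lemma \ref{pair} now gives \eqref{E}.

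\subsection{Number of removed particles}

By \eqref{unity} and \eqref{key},
\[
\sum_{S\not\ni i}\chi_S^2=1-F_i^2=1-\prod_{j\ne i}(1-g_{ij}^2)\le\sum_{j\ne i}g_{ij}^2 .
\]
Hence
\[
\langle J\psi,(1\otimes\cN)J\psi\rangle=\sum_i\sum_{S\not\ni i}\int\chi_S^2|\psi|^2\le\int\sum_{i\ne j}g_{ij}^2|\psi|^2 .
\]
After averaging this is at most $L^3M_2\int g^2$, which gives \eqref{N}.

\subsection{Kinetic energy of the removed particles}

We drop the restriction $i\notin S$ and expand the square. The cross terms cancel by \eqref{unity}, as in the IMS localization formula:
\begin{align*}
\langle J\psi,(1\otimes K)J\psi\rangle&=\sum_i\sum_{S\not\ni i}\int|\nabla_i(\chi_S\psi)|^2\\
&\le\langle\psi,K\psi\rangle+\sum_i\int\sum_S|\nabla_i\chi_S|^2|\psi|^2 .
\end{align*}
Almost everywhere,
\[
\sum_S|\nabla_i\chi_S|^2\le\sum_G|\nabla_i\omega_G|^2=\sum_{j\ne i}\big(|\nabla h|^2+|\nabla g|^2\big)_{ij}.
\]
The inequality holds because $\chi_S$ is the Euclidean norm of $(\omega_G)_{I(G)=S}$. The equality holds because $(\omega_G)_G$ is the tensor product, over all pairs $\{k,l\}$, of the unit vectors $(h_{kl},g_{kl})\in\R^2$, and each of these is orthogonal to its own derivatives. Averaging and Lemma \ref{pair} give \eqref{K}. This completes the proof of Theorem \ref{iso}.\qed

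\section{Proofs of Lemmas \ref{ens}, \ref{ideal} and \ref{pair}}\label{lemmas}

\subsection{Proof of Lemma \ref{ens}}

Let $\ell=L+R_0$. A cube of side $k\ell$ contains $k^3$ translates of $\Lambda$ at mutual distances at least $R_0$. Place an eigenfunction of $H_n$ in each translate, and symmetrize and normalize the product. The resulting functions are orthonormal, and the energy of each is the sum of the chosen eigenvalues. Peierls' inequality $\Tr e^{-\beta H}\ge\sum_\alpha e^{-\beta\langle\Psi_\alpha,H\Psi_\alpha\rangle}$, valid for orthonormal $\Psi_\alpha$, gives $Z(k^3n,k\ell)\ge Z(n,L)^{k^3}$.

Let $\mu$ be the slope of a supporting line of the convex function $f(\cdot,\beta)$ at $\rho$. Letting $k\to\infty$, we find for all $n\ge0$
\[
-\beta^{-1}\ln Z(n,L)\ge\ell^3f(n/\ell^3,\beta)\ge\ell^3\big(f(\rho,\beta)-\mu\rho\big)+\mu n .
\]
Summing $e^{\beta(\mu-\delta)n}Z(n,L)$ over $n$ proves the lemma.\qed

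\subsection{Proof of Lemma \ref{ideal}}

Put $\sigma_1=\min\{\sigma,\rho_c\}$ and $\sigma_0=\sigma-\sigma_1$, and let $\mu_0$ be the maximizer in \eqref{f0} at density $\sigma$. Let $\Gamma_I$ be the state proportional to $e^{-\beta(K-\mu_0\cN)}$. It exists even for $\mu_0=0$, because the Dirichlet Laplacian has a strictly positive lowest eigenvalue. By \eqref{mu0} and \eqref{heat}, its one-particle density matrix satisfies
\[
0\le\gamma(x,y)=\sum_{m\ge1}e^{m\beta\mu_0}e^{m\beta\Delta}(x,y)\le\sigma_1 .
\]
The particle number, the kinetic energy and the logarithm of the partition function of $\Gamma_I$ are sums over $p\in\frac\pi L\{1,2,\dots\}^3$. Divided by $L^3$ they are Riemann sums. They converge to the corresponding integrals, since each summand is bounded by an integrable decreasing function of $|p|$. Thus
\begin{gather*}
L^{-3}\langle\cN\rangle_{\Gamma_I}\to\sigma_1,\qquad
L^{-3}\langle K\rangle_{\Gamma_I}\to\frac1{(2\pi)^3}\int\frac{p^2\,dp}{e^{\beta(p^2-\mu_0)}-1}\le C\beta^{-5/2},\\
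\frac{\langle K\rangle_{\Gamma_I}-\beta^{-1}\mathcal S(\Gamma_I)}{L^3}
=\frac{\mu_0\langle\cN\rangle_{\Gamma_I}-\beta^{-1}\ln\Tr e^{-\beta(K-\mu_0\cN)}}{L^3}\to f_0(\sigma,\beta).
\end{gather*}
In the last step we used $\mu_0\sigma_1=\mu_0\sigma$.

To add the condensate, let $\xi(x)=\sqrt{\sigma_0}\,\min\{1,\operatorname{dist}(x,\partial\Lambda)\}$. Let $W$ be the unitary Weyl operator with $W^*a_xW=a_x+\xi(x)$, and set $\Gamma_0=W\Gamma_IW^*$. The entropy is unchanged. The particle number increases by $\int\xi^2=\sigma_0L^3+O(L^2)$, and the kinetic energy by $\int|\nabla\xi|^2=O(L^2)$. This proves \eqref{lim1} and \eqref{lim2}.

By Wick's rule, $\rho^{(k)}_{\Gamma_0}$ is a sum which contains, for each $0\le j\le k$, exactly $\binom kj^2j!$ products of $j$ factors $\gamma$ and $2(k-j)$ factors $\xi$. Each such product is at most $\sigma_1^j\sigma_0^{k-j}$. Therefore
\begin{align*}
\rho^{(2)}_{\Gamma_0}&\le\sigma_0^2+4\sigma_0\sigma_1+2\sigma_1^2=2\sigma^2-\sigma_0^2=q(\sigma),\\
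\rho^{(3)}_{\Gamma_0}&\le\sigma_0^3+9\sigma_0^2\sigma_1+18\sigma_0\sigma_1^2+6\sigma_1^3\le6\sigma^3,
\end{align*}
which is \eqref{dens}.\qed

\subsection{Proof of Lemma \ref{pair}}

From $1\ge h(b)=c(1-a/b)$ we get $c\le(1-a/b)^{-1}\le2$. Since $h'=c\eta\varphi'$, the functions $h'$, $h'/r$ and $h''$ are bounded, so $h\in W^{2,\infty}$.

For $r<b$ we have $h=c\varphi$, and so $U=0$. For $r>b$ we have $V=0$ and $r^2h'=ca\eta$. Hence
\[
U=\frac{ca}{br^2}\,\mathbf 1_{\{b<r<2b\}}\ge0,\qquad\int U=4\pi ca\le\frac{4\pi a}{1-a/b}.
\]
By \eqref{phi}, $h'\le ca/r^2$, and therefore $g^2\le2(1-h)\le2ca/r$. Both $h'$ and $g$ vanish for $r\ge2b$. This gives $\int|\nabla h|\le Cab$ and $\int g^2\le Cab^2$.

Finally, for $r<2b$,
\[
1-h(r)\ge\frac{ca}{4b^2}\int_{\max\{r,b\}}^{2b}\eta(s)\,ds=\frac{ca}{8b}\,\eta(r)^2 ,
\]
and so
\[
|\nabla h|^2+|\nabla g|^2=\frac{(h')^2}{1-h^2}\le\frac{c^2\eta^2(\varphi')^2}{1-h}\le\frac{8cb}a(\varphi')^2 .
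\]
The right side is bounded, so the continuous function $g$ is Lipschitz. By \eqref{phi}, the integral of the right side over $\R^3$ is at most $32\pi cb\int_0^\infty\varphi'\,dr\le64\pi b$.\qed

\section{Appendix: Hard Spheres}

For hard spheres, $H_n$ is the Dirichlet Laplacian on the set where $|x_i-x_j|>a$ for all $i\ne j$, and $H$ acts on the corresponding subspace $\F_a\subset\F$. Take $R_0=a$ and $\varphi(r)=[1-a/r]_+$, which satisfies \eqref{phi}. Theorem \ref{main} then holds with the following three changes to the proof.

\begin{enumerate}
\item The function $\chi_S$ vanishes if $|x_i-x_j|\le a$ for two distinct $i,j\in S$. Hence $J$ maps into $\F_a\otimes\F$ and respects the hard-core boundary condition. We apply \eqref{gibbs} on that space.

\item The function $h$ is now only Lipschitz, and it vanishes for $r\le a$. We have $-\Delta h=U$ for $r>a$, with the same explicit $U$ as before, and the four bounds of Lemma \ref{pair} are unchanged. The terms containing $V$ are absent from \eqref{en}. The integration by parts leading to \eqref{parts} is done in the region where $|x_i-x_j|>a$ for all $j\ne i$. There is no boundary term, because $F_i$ vanishes on the spheres $|x_i-x_j|=a$.

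\item The limit $f(\cdot,\beta)$ exists and is convex below the close-packing density \cite[Chapter 3]{Ru}. This suffices for Lemma \ref{ens}. Indeed, if $Z(n,L)>0$, repeating an allowed configuration with period $\ell=L+a$ gives a configuration with minimal distance strictly greater than $a$. Thus $n/\ell^3$ lies below the close-packing density.
\end{enumerate}

\end{document}
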